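\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DY}{D^{\mathrm{Y}}}
\newcommand{\DZ}{D^{\mathrm{Z}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof that Treating Interference as Noise is Optimal for Covert Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cho and Lee on covert communication over $K$-user discrete memoryless interference channels (DM-ICs) with a warden. The theorem determines the covert capacity region, which is attained by treating interference as noise, and the secret key lengths needed to attain it. Our proof rests on a single first-order expansion of a R\'enyi-type mutual information for sparse inputs. Negative values of its parameter control the decoding error, positive values control the warden's divergence, and the value zero gives the converse for both messages and keys. The same argument yields all achievable rate-key pairs and covers non-binary inputs and multiple wardens.
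\end{abstract}

\section{Introduction}\label{sec:intro}
In covert communication, a message must reach its receiver while a warden remains unable to tell whether anything was sent. Over most memoryless channels, this limits the message to the order of $\sqrt{n}$ bits in $n$ channel uses. This square-root law was found for Gaussian channels in \cite{Bash}. For discrete channels, the exact constant was obtained in \cite{Wang,Bloch} and the optimal key length in \cite{Bloch}.

Among networks, the multiple access channel (MAC) was solved by Arumugam and Bloch \cite{MAC}, and classes of broadcast channels in \cite{TanLee,SW}. Cho and Lee \cite{ChoLee} solved the DM-IC, showing that each receiver loses nothing by treating interference as noise (TIN). Bounhar, Sarkiss, and Wigger \cite{BSW} later added non-covert users and determined the key rates needed at all covert rates.

The proof in \cite{ChoLee} is long once the results it imports are counted. It takes the analysis of a threshold decoder from \cite{Bloch}. From \cite{MAC} it takes divergence expansions, a resolvability lemma, a lemma comparing two divergences, and three computations for the converse (Eqs.~(62)--(77), (107)--(114), and (116)--(155) there). The achievability analysis in \cite{MAC} in turn relies on typical sets and Bernstein's inequality.

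In this paper, we prove the theorem from scratch with two observations. First, the decoding error, the resolvability error, and both converse bounds are governed by one quantity $I_\rho$, taken at $\rho<0$, $\rho>0$, and $\rho=0$, respectively. One lemma, proved by separating the cases of zero, one, and several active users, therefore evaluates them all. Second, covertness bounds the sum over time of the squared transmission probabilities, and this one bound disposes of every cross term in the converse. No typical sets, decoding thresholds, or prior coding theorems are used. We need only Taylor's formula and textbook inequalities \cite{Cover}.

Several ingredients are borrowed, although we prove each one where it is used. The error bound is a form of Gallager's \cite{Gallager}. The resolvability bound is that of Hayashi \cite{Hayashi,HM}, and multi-user versions have been paired with Gallager's bound for wiretap channels \cite{HC}. Exponential moment bounds have been applied to point-to-point covert communication in \cite{TSB,BLW}. The case $\rho=0$ of our lemma goes back to Verd\'u's capacity per unit cost \cite{Verdu}; see also \cite[Lemma~1]{MAC}. The sparse random codebooks, the change of reference measure in \eqref{eq:change}, and the starting inequalities of the converse follow \cite{Wang,Bloch,MAC,ChoLee}. Our contribution is the reduction of the whole theorem to the two observations above.

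Section~\ref{sec:problem} describes the model, Section~\ref{sec:results} states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:ext} gives extensions, and Section~\ref{sec:concl} concludes.

\textbf{Notation}: Let $\K=[1:K]=\{1,\dots,K\}$, and let $X_\U=(X_k)_{k\in\U}$ for $\U\subseteq\K$. Length-$n$ sequences are in boldface, logarithms are natural, and $[x]^+=\max(x,0)$. We write $D(P\|Q)$ for relative entropy, $\mathbb{V}(P,Q)=\frac12\sum_x|P(x)-Q(x)|$ for variational distance, and $P^{\times n}$ for a product distribution. Pinsker's inequality reads $2\mathbb{V}(P,Q)^2\le D(P\|Q)$. Constants in $O(\cdot)$ never depend on the blocklength or the time index.

\section{Problem Formulation}\label{sec:problem}
Each transmitter (Tx) $k\in\K$ has input $X_k\in\{0,1\}$, where $0$ is the ``off'' symbol. A memoryless channel with finite output alphabets delivers $Y_k$ to receiver (Rx) $k$ and $Z$ to the warden. When exactly the Txs in $\U$ send $1$, the laws of $Y_k$ and $Z$ are denoted by $W^{(k)}_\U$ and $Q_\U$. The subscripts $\emptyset$ and $\{i\}$ are shortened to $0$ and $i$. The assumptions are those of \cite{ChoLee}:
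\begin{itemize}
\item[(A1)] $Q_\U\ll Q_0$ and $W_\U^{(k)}\ll W_0^{(k)}$ for all $\U$ and $k$.
\item[(A2)] $Q_0$ is not in the convex hull of $\{Q_\U:\U\ne\emptyset\}$.
\end{itemize}
By (A1), we may delete unused output letters so that $Q_0$ and every $W_0^{(k)}$ are strictly positive.

\begin{definition}
In a code of length $n$, Tx $k$ maps a message $W_k\in[1:M_k]$ and a key $S_k\in[1:J_k]$ to a codeword $\bX_k=\mathbf{x}_k(W_k,S_k)\in\{0,1\}^n$. All messages and keys are uniform and independent. Rx $k$ computes an estimate $\hat W_k$ from $\bY_k$ and $S_\K$.
\end{definition}

Let $P_e^n$ be the probability that $\hat W_k\ne W_k$ for some $k$. Let $\hat Q^n$ be the law of $\bZ$ under the code, and put
\[
\delta_n\coloneqq D(\hat Q^n\|Q_0^{\times n}).
\]

\begin{definition}
A pair $(R_\K,L_\K)\in\mathbb{R}_+^{2K}$ is achievable if some sequence of codes has $P_e^n\to0$, $0<\delta_n\to0$, and, for all $k$,
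\[
\liminf_{n\to\infty}\frac{\log M_k}{\sqrt{n\delta_n}}\ge R_k,\qquad
\limsup_{n\to\infty}\frac{\log J_k}{\sqrt{n\delta_n}}\le L_k .
\]
The covert capacity region is the closure of the set of all $R_\K$ that belong to an achievable pair.
\end{definition}

\section{Main Results}\label{sec:results}
Write $\DY_k\coloneqq D(W_k^{(k)}\|W_0^{(k)})$ and $\DZ_k\coloneqq D(Q_k\|Q_0)$. For $\bt\in\mathbb{R}_+^K$, define
\[
\chi^2(\bt)\coloneqq\sum_z\frac{\big(\sum_{k}t_k(Q_k(z)-Q_0(z))\big)^2}{Q_0(z)}.
\]
This function is continuous and homogeneous of degree two, and it is positive for $\bt\neq\boldsymbol 0$ by (A2). For a probability vector $\ba$ on $\K$, it coincides with the $\chi^2(\ba)$ of \cite{ChoLee}, and we set
\[
t_k(\ba)\coloneqq\frac{\alpha_k}{\sqrt{\chi^2(\ba)/2}}.
\]

\begin{theorem}[Cho and Lee {\cite[Theorem 1]{ChoLee}}]\label{thm:main}
The covert capacity region consists of the $R_\K\in\mathbb{R}_+^K$ such that, for some probability vector $\ba$,
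\begin{equation}\label{eq:region}
R_k\le t_k(\ba)\DY_k,\quad\forall k\in\K.
\end{equation}
Suppose that \eqref{eq:region} holds with equality for all $k$. Then $(R_\K,L_\K)$ is achievable if
\begin{equation}\label{eq:key}
L_k\ge t_k(\ba)\,[\DZ_k-\DY_k]^+
\end{equation}
for all $k$. Conversely, if $(R_\K,L_\K)$ is achievable, then \eqref{eq:key} holds for every $k$ with $\DY_k>0$.
\end{theorem}

We add two comments.
\begin{enumerate}
\item In the scheme below, Rx $k$ uses only its own codebook and its own key. Thus TIN is optimal, and each key is needed only within its user pair.
\item If $\DZ_k\le\DY_k$, pair $k$ needs zero key rate. If the inequality is strict, the scheme needs no key at all for that pair.
\end{enumerate}

\begin{remark}\label{rem:degenerate}
The proviso $\DY_k>0$, which says that pair $k$ can communicate at all, is tacit in \cite{ChoLee} and cannot be dropped. Take $K=2$, $Q_1=Q_2$, and $\DY_2=0$. The rates given by $\ba=(\frac12,\frac12)$ are dominated by those given by $\ba=(1,0)$, so they are achievable with $L_2=0$, whereas \eqref{eq:key} would require $L_2>0$. Theorem~\ref{thm:joint} gives the exact key requirement in such cases as well.
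\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove the following two statements.

\begin{proposition}\label{prop:ach}
If $\bt\in\mathbb{R}_+^K$ and $\chi^2(\bt)=2$, then the pair with $R_k=t_k\DY_k$ and $L_k=t_k[\DZ_k-\DY_k]^+$ is achievable.
\end{proposition}

\begin{proposition}\label{prop:conv}
If $(R_\K,L_\K)$ is achievable, there is $\bt\in\mathbb{R}_+^K$ with
\begin{equation}\label{eq:joint}
\begin{gathered}
\chi^2(\bt)\le2,\\
R_k\le t_k\DY_k,\quad L_k\ge t_k[\DZ_k-\DY_k]^+,\quad\forall k\in\K.
\end{gathered}
\end{equation}
\end{proposition}

These imply the theorem. The vectors $\bt(\ba)$ form the compact set $\{\bt\in\mathbb{R}_+^K:\chi^2(\bt)=2\}$, and by scaling, every $\bt$ with $\chi^2(\bt)\le2$ lies coordinatewise below one of them. Achievability is preserved when $R_\K$ is lowered or $L_\K$ is raised. Hence the achievable rates form exactly the closed set \eqref{eq:region}, and \eqref{eq:key} is sufficient. If $R_k=t_k(\ba)\DY_k$ and $\DY_k>0$, then \eqref{eq:joint} forces $t_k\ge t_k(\ba)$, so \eqref{eq:key} is necessary.

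\subsection{One Channel Use with Sparse Inputs}
Let $X_1,\dots,X_K$ be independent with $\Pr(X_k=1)=p_k$, and let $p=\sum_kp_k$. Let $T$ be any one of $Y_1,\dots,Y_K,Z$. Denote its law by $P_T$, its law when all Txs are off by $P_0$, and its law when only Tx $k$ is on by $P_k$.

Tx $k$ is the only one on with probability $p_k+O(p^2)$, and two or more are on with probability at most $p^2$. Therefore
\begin{equation}\label{eq:linear}
P_T=P_0+\sum_kp_k(P_k-P_0)+O(p^2).
\end{equation}
Also, since $(1+u)\log(1+u)=u+u^2/2+O(|u|^3)$, distributions $Q=Q_0+\gamma\sum_kt_k(Q_k-Q_0)+o(\gamma)$ with fixed $\bt$ and $\gamma\to0$ satisfy
\begin{equation}\label{eq:taylor}
D(Q\|Q_0)=\gamma^2\big(\chi^2(\bt)/2+o(1)\big).
\end{equation}

Let $P_{T|x_\U}$ be the law of $T$ when the inputs in $\U$ are fixed to $x_\U$ and the others remain random. Define the information density $\imath(x_\U;y)\coloneqq\log\big(P_{T|x_\U}(y)/P_T(y)\big)$. For $0<|\rho|\le\frac12$, put
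\[
I_\rho(X_\U;T)\coloneqq\frac{\E\, e^{\rho\,\imath(X_\U;T)}-1}{\rho},
\]
and let $I_0(X_\U;T)\coloneqq I(X_\U;T)$. For sequences, $\imath$ is the sum of the single-letter densities. Over $n$ i.i.d.\ channel uses we thus have, for either sign of $\rho$,
\begin{equation}\label{eq:mgf}
\E\, e^{\rho\,\imath(\bX_\U;\mathbf{T})}=(1+\rho I_\rho)^n\le e^{n\rho I_\rho(X_\U;T)}.
\end{equation}

\begin{lemma}\label{lem:main}
As $(p,\rho)\to(0,0)$, uniformly in how $p$ is divided among the users,
\[
I_\rho(X_\U;T)=\sum_{k\in\U}p_kD(P_k\|P_0)+o(p).
\]
\end{lemma}

\begin{proof}
Let $\varphi_\rho(u)=(u^{1+\rho}-u)/\rho$ and $\varphi_0(u)=u\log u$, with $\varphi_\rho(0)=0$. Then $I_\rho(X_\U;T)=\E F(X_\U)$, where
\[
F(x_\U)=\sum_yP_T(y)\,\varphi_\rho\!\left(\frac{P_{T|x_\U}(y)}{P_T(y)}\right).
\]
Since $\varphi_\rho(u)=\int_0^1u^{1+\theta\rho}\log u\,d\theta$, the function $\varphi$ is jointly continuous on $|\rho|\le\frac12$, $u\ge0$. As $P_T\to P_0>0$, the ratios inside $F$ are bounded, and so is $F$. There are three cases.
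\begin{itemize}
\item $x_\U$ is all zero. Both $P_{T|x_\U}$ and $P_T$ equal $P_0+O(p)$, so each ratio is $1+O(p)$. Near $u=1$ we have $\varphi_\rho(u)=(u-1)+O((u-1)^2)$ uniformly in $\rho$, because $\varphi_\rho''(u)=(1+\rho)u^{\rho-1}$. The linear terms sum to zero, so $F=O(p^2)$.
\item $x_\U$ has a single $1$, at position $k$. This has probability $p_k+O(p^2)$. Here $P_{T|x_\U}\to P_k$, so $F\to D(P_k\|P_0)$ by continuity.
\item $x_\U$ has two or more $1$s. These inputs have total probability at most $p^2$.
\end{itemize}
Adding the three contributions proves the lemma.
\end{proof}

\subsection{Achievability}
\subsubsection{Treating Interference as Noise}
Fix $\bt$ with $\chi^2(\bt)=2$. For large $n$, set
\[
m=n^{1/3},\qquad p_k=t_km/n,\qquad\rho=m^{-1/2}.
\]
By Lemma~\ref{lem:main}, there is a sequence $\epsilon=\epsilon_n\to0$ such that, for all $k$ and $\U$,
\begin{align}
nI_{-\rho}(X_k;Y_k)&\ge m\,(t_k\DY_k-\epsilon),\label{eq:IY}\\
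nI_{\rho}(X_\U;Z)&\le m\Big(\sum_{k\in\U}t_k\DZ_k+\epsilon\Big).\label{eq:IZ}
\end{align}
We enlarge $\epsilon$ if necessary so that $\epsilon\ge m^{-1/4}$, and hence $\rho\epsilon m\ge m^{1/4}$. Choose
\begin{equation}\label{eq:sizes}
M_k=\big\lceil e^{m(t_k\DY_k-2\epsilon)}\big\rceil,\quad
J_k=\big\lceil e^{m(t_k\DZ_k+2\epsilon)}/M_k\big\rceil.
\end{equation}
Then
\begin{equation}\label{eq:limits}
\frac{\log M_k}{m}\to t_k\DY_k,\qquad
\frac{\log J_k}{m}\to t_k[\DZ_k-\DY_k]^+.
\end{equation}
If $\DZ_k<\DY_k$, then either $J_k=1$ for large $n$, or $t_k=0$ and Tx $k$ will be silent and can discard its key.

Draw all symbols of all codewords independently, those of Tx $k$ as Bernoulli$(p_k)$. Rx $k$ outputs a message $w$ that maximizes $\imath(\mathbf{x}_k(w,S_k);\bY_k)$. This is maximum likelihood decoding with the interference treated as noise.

Expectations below include the random codebooks. Given the messages and keys, the tuple $(\bX_\K,\bY_\K,\bZ)$ is then i.i.d.\ over time, and the codewords not sent are independent of it.

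\subsubsection{Reliable Communication}
An unsent codeword $\bX'$ of Tx $k$ satisfies $\E\,e^{\imath(\bX';\mathbf{y})}=1$ for every $\mathbf{y}$. By Markov's inequality, given $(\bX_k,\bY_k)$, it scores at least as high as $\bX_k$ with probability at most $e^{-\imath(\bX_k;\bY_k)}$. The union bound and $\min(1,a)\le a^\rho$ give
\begin{align}
\Pr(\hat W_k\ne W_k)&\le\E\min\big(1,(M_k-1)e^{-\imath(\bX_k;\bY_k)}\big)\nonumber\\
&\le(M_k-1)^\rho\,\E\,e^{-\rho\,\imath(\bX_k;\bY_k)}\nonumber\\
&\le e^{-\rho\epsilon m},\label{eq:error}
\end{align}
where the last step uses \eqref{eq:mgf}, \eqref{eq:IY}, and \eqref{eq:sizes}.

\subsubsection{Covert Communication via Channel Resolvability}
Let $N_\U=\prod_{k\in\U}M_kJ_k$. The number $\hat Q^n(\bZ)$ is the average of the likelihood of $\bZ$ over all $N_\K$ tuples of message-key indices. A fraction at most $1/N_\U$ of these tuples agree with the transmitted tuple for exactly the users in $\U$. For such a tuple, averaging the likelihood over the unsent codewords gives $P_Z^{\times n}(\bZ)\,e^{\imath(\bX_\U;\bZ)}$, which is $P_Z^{\times n}(\bZ)$ when $\U=\emptyset$. Jensen's inequality, applied to the unsent codewords with everything else fixed, yields
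\begin{align}
\E D(\hat Q^n\|P_Z^{\times n})&=\E\log\frac{\hat Q^n(\bZ)}{P_Z^{\times n}(\bZ)}\nonumber\\
&\le\E\log\Big(1+\sum_{\U\ne\emptyset}\frac{e^{\imath(\bX_\U;\bZ)}}{N_\U}\Big)\nonumber\\
&\le\frac1\rho\sum_{\U\ne\emptyset}\frac{\E\,e^{\rho\,\imath(\bX_\U;\bZ)}}{N_\U^{\rho}}
\le\frac{2^K}{\rho}e^{-\rho\epsilon m}.\label{eq:resolve}
\end{align}
The second inequality uses $\log(1+\sum a_\U)\le\sum\log(1+a_\U)$ and $\rho\log(1+a)\le\log(1+a^\rho)\le a^\rho$. The third uses \eqref{eq:mgf}, \eqref{eq:IZ}, and \eqref{eq:sizes}.

By \eqref{eq:error} and \eqref{eq:resolve}, some fixed choice of codebooks satisfies
\[
P_e^n+D(\hat Q^n\|P_Z^{\times n})\le\eta\coloneqq(K+2^K\sqrt m)\,e^{-m^{1/4}}.
\]
It remains to evaluate $\delta_n$ for this choice. Let $g=\log(P_Z^{\times n}/Q_0^{\times n})$, so that $|g|=O(m)$ by \eqref{eq:linear}. We have the identity
\begin{multline}\label{eq:change}
\delta_n-nD(P_Z\|Q_0)=D(\hat Q^n\|P_Z^{\times n})\\
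+\sum_{\mathbf z}\big(\hat Q^n(\mathbf z)-P_Z^{\times n}(\mathbf z)\big)g(\mathbf z).
\end{multline}
By Pinsker's inequality, the right side is $O(\eta+m\sqrt\eta)$, which decays faster than any power of $n$. By \eqref{eq:linear} and \eqref{eq:taylor} with $\gamma=m/n$, we have $nD(P_Z\|Q_0)=(1+o(1))m^2/n$. Hence $\delta_n\to0$ and $\sqrt{n\delta_n}/m\to1$. Together with \eqref{eq:limits}, this proves Proposition~\ref{prop:ach}.

\subsection{Converse}
Take a sequence of codes that achieves $(R_\K,L_\K)$, and now let $m\coloneqq\sqrt{n\delta_n}$. Put $p_{ki}=\Pr(X_{ki}=1)$ and $\sigma_i=\sum_kp_{ki}$, and let $\hat Q_i$ be the law of $Z_i$. The inputs at time $i$ are independent across users, so \eqref{eq:linear} and Lemma~\ref{lem:main} apply to each time with $p=\sigma_i$. Expanding the definition of $\delta_n$ gives
\begin{equation}\label{eq:split}
\delta_n=\Big(\sum_iH(Z_i)-H(\bZ)\Big)+\sum_iD(\hat Q_i\|Q_0).
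\end{equation}
Both parts are nonnegative, so each is at most $\delta_n$.

\subsubsection{The Covertness Budget}
Let $c>0$ be the variational distance from $Q_0$ to the convex hull in (A2). We can write $\hat Q_i=(1-r_i)Q_0+r_iQ_i'$, where $Q_i'$ lies in that hull and $r_i\ge\sigma_i/K$ is the probability that some Tx is on at time $i$. Thus $\mathbb V(\hat Q_i,Q_0)\ge c\sigma_i/K$. Pinsker's inequality and \eqref{eq:split} then give
\begin{equation}\label{eq:l2}
\sum_i\sigma_i^2=O(\delta_n).
\end{equation}
In particular $\max_i\sigma_i\to0$, and $\sum_i\sigma_i=O(m)$ by the Cauchy--Schwarz inequality. Consequently, the errors $o(\sigma_i)$ in Lemma~\ref{lem:main} sum to $o(m)$. Moreover, we may pass to a subsequence along which
\[
\frac1m\sum_ip_{ki}\to t_k\in[0,\infty),\quad\forall k\in\K.
\]

Let $\gamma=m/n$, so that $\gamma^2=\delta_n/n\to0$. Averaging \eqref{eq:linear} over time and using \eqref{eq:l2}, we get
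\[
\bar Q\coloneqq\frac1n\sum_i\hat Q_i=Q_0+\gamma\sum_kt_k(Q_k-Q_0)+o(\gamma).
\]
By \eqref{eq:split} and convexity, $D(\bar Q\|Q_0)\le\delta_n/n=\gamma^2$. Hence \eqref{eq:taylor} gives $\chi^2(\bt)\le2$.

\subsubsection{Bound on the Message Rates}
Fano's inequality gives $H(W_k|\bY_k,S_\K)\le o(1)(1+\log M_k)$. This entropy vanishes when $M_k=1$, so it is at most $o(1)\log M_k$ in all cases. As $W_k$ is independent of $(S_\K,W_{\K\setminus k})$ and the channel is memoryless,
\begin{align}
(1-o(1))&\log M_k\le I(W_k;\bY_k|S_\K,W_{\K\setminus k})\nonumber\\
&\le\sum_i\big(H(Y_{ki}|X_{\K\setminus k,i})-H(Y_{ki}|X_{\K,i})\big)\nonumber\\
&=\sum_i\big(I(X_{\K,i};Y_{ki})-I(X_{\K\setminus k,i};Y_{ki})\big)\nonumber\\
&=m\,t_k\DY_k+o(m).\label{eq:convM}
\end{align}
The last step is Lemma~\ref{lem:main} with $\rho=0$, applied to $\U=\K$ and $\U=\K\setminus k$; the terms of the interfering users cancel. Thus $R_k\le t_k\DY_k$.

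\subsubsection{Bound on the Key Rates}
The codeword $\bX_k$ takes at most $M_kJ_k$ values. Using $H(\bZ)\ge\sum_iH(Z_i)-\delta_n$ from \eqref{eq:split}, and $H(\bZ|\bX_k)\le\sum_iH(Z_i|X_{ki})$, we obtain
\begin{align}
\log M_kJ_k\ge I(\bX_k;\bZ)&\ge\sum_iI(X_{ki};Z_i)-\delta_n\nonumber\\
&=m\,t_k\DZ_k+o(m),\label{eq:convJ}
\end{align}
by Lemma~\ref{lem:main} and $\delta_n=\gamma m=o(m)$. Subtracting \eqref{eq:convM} gives $L_k\ge t_k(\DZ_k-\DY_k)$. Since also $L_k\ge0$, this proves Proposition~\ref{prop:conv}, and with it Theorem~\ref{thm:main}.\hfill$\square$

\section{Extensions}\label{sec:ext}
\subsection{All Rate-Key Pairs}
The outer bound \eqref{eq:joint} is tight everywhere. Tradeoffs of this kind were first obtained in \cite{BSW}, for a model that allows local randomness at the Txs.

\begin{theorem}\label{thm:joint}
A pair $(R_\K,L_\K)\in\mathbb{R}_+^{2K}$ is achievable if and only if \eqref{eq:joint} holds for some $\bt\in\mathbb{R}_+^K$.
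\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:conv}. For sufficiency, let $\chi^2(\bt)=2\lambda$ with $0<\lambda\le1$. Use the code of Proposition~\ref{prop:ach} for $\bt/\sqrt\lambda$ during $\lceil\lambda n\rceil$ channel uses, and keep all Txs off afterwards. The silent period changes neither the error probability nor the warden's divergence, so all normalized rates are multiplied by $\sqrt\lambda$, as required. If $\bt=\boldsymbol0$, use any code of Proposition~\ref{prop:ach} during $\lceil\sqrt n\rceil$ channel uses, which makes all normalized rates tend to zero.
\end{proof}

\subsection{Non-binary Inputs and Multiple Wardens}
Let each Tx have finitely many nonzero symbols $a$, and let there be finitely many non-colluding wardens $j$. Assume (A1) and (A2) for each warden, with nonzero input vectors in place of nonempty sets $\U$. Let $\delta_n$ be the largest of the wardens' divergences. The subscript $ka$ indicates that Tx $k$ sends $a$ while the others are off.

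Theorem~\ref{thm:joint} then holds with $\bt=(t_{ka})$ and the replacements
\begin{align*}
t_k\DY_k&\ \to\ \sum_at_{ka}D(W^{(k)}_{ka}\|W^{(k)}_0),\\
t_k\DZ_k&\ \to\ \max_j\sum_at_{ka}D(Q^{(j)}_{ka}\|Q^{(j)}_0),\\
\chi^2(\bt)&\ \to\ \max_j\sum_z\frac{\big(\sum_{k,a}t_{ka}(Q^{(j)}_{ka}(z)-Q_0^{(j)}(z))\big)^2}{Q_0^{(j)}(z)},
\end{align*}
where $t_k[\DZ_k-\DY_k]^+$ is read as $[t_k\DZ_k-t_k\DY_k]^+$.

Indeed, the three cases in Lemma~\ref{lem:main} now count nonzero symbols, and the main term becomes $\sum_{k\in\U}\sum_ap_{ka}D(P_{ka}\|P_0)$. For achievability, take $p_{ka}=t_{ka}m/n$, sum \eqref{eq:resolve} over the wardens before fixing the codebooks, and apply \eqref{eq:change} to each warden. For the converse, each warden's divergence is at most $\delta_n$, so the budget bound and \eqref{eq:convJ} hold for every $j$ along the same subsequence. All other steps are unchanged. This recovers the two discrete extensions in \cite{ChoLee}.

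\section{Conclusion}\label{sec:concl}
We derived the covert capacity region of the DM-IC and its optimal key lengths from one expansion for a single channel use. The expansion shows why TIN suffices: simultaneous transmissions are a second-order event, so to first order each user contributes its own divergence at each output.

The argument needs finite alphabets and (A1), which keep the likelihood ratios bounded. It therefore does not treat the Gaussian extension in \cite{ChoLee}, or the case raised there in which absolute continuity fails at a receiver.

\end{document}
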